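# Late-time symmetry restoration and the fate of the quantum Mpemba effect in the Heisenberg spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the entanglement asymmetry of the XXZ chain decays at late ballistic times after a quench from a tilted ferromagnet, starting from the quasiparticle formula for this quantity. Numerical evaluations of the formula had indicated a quantum Mpemba effect in the gapless regime and no crossing of the asymmetry curves in the gapped regime. We prove that neither statement holds in general. At $\Delta=\cos\gamma$, $\gamma=\pi/(p+1)$, the variance that controls the asymmetry decays as $(t/\ell)^{-3}$. For tilt angle $\theta$ and large $p$ its amplitude is proportional to $\gamma^4\sin^4\theta\cos^2\theta$. This decides which pairs of states show the effect near the isotropic point, and an open set of pairs does not. For $\Delta>1$ we find a log-periodically modulated power law whose exponent varies continuously with the tilt. It excludes a lasting Mpemba effect for every pair of magnetized states. Nevertheless, for every $\Delta>1$ and tilts up to $\pi/6$, the curves of two nearby tilts cross arbitrarily many times.

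## I. Introduction

When an isolated many-body system relaxes, its subsystems usually recover the symmetries that the initial state broke. The entanglement asymmetry [1] follows this process without reference to a particular observable. It led to the discovery of the quantum Mpemba effect, in which the more asymmetric of two states ends up as the more symmetric one. The effect has been explained in integrable systems [2] and observed with trapped ions [3]; see [4] for a review. In free-fermion chains, suitable initial states give several crossings of the asymmetry curves [5, 6], so the effect can only be decided at late times.

For the interacting XXZ chain the reference results are those of Rylands, Vernier and Calabrese [7]. They obtained the quasiparticle formula for the quench from a tilted ferromagnet and evaluated it numerically. At $\Delta=\cos[\pi/(p+1)]$ with $p\le4$ they found the Mpemba effect, and for $\Delta>1$ they found no crossings. They concluded that the effect mirrors the ground-state phase diagram. Their analytic late-time result is restricted to the fully tilted state in the gapless regime.

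Here we derive the late-time behaviour of the same formula for general tilt in both regimes. There are three results.

1. In the gapless regime near $\Delta=1$, tilts $\theta_1>\theta_2$ show the Mpemba effect if $\sin^2\theta_1\cos\theta_1<\sin^2\theta_2\cos\theta_2$. They do not show it if the inequality is reversed.
2. In the gapped regime the decay exponent is $\kappa/(\kappa+\eta)$, where $\Delta=\cosh\eta$ and $\kappa=2\log\cot(\theta/2)$. This proves the absence of a lasting effect for all $\theta_2<\theta_1<\pi/2$.
3. In the gapped regime with $\theta_1\le\pi/6$, the number of crossings grows at least as $1/(\theta_1-\theta_2)$ when $\theta_2\to\theta_1$.

The two regimes involve different quasiparticles. In the gapless one, the slow modes of the two strings at the end of the spectrum have a weight exponentially small in $p$, so the tail is left to unbound magnons at the zone boundary. In the gapped one, strings of increasing length leave the subsystem one after another. Gopalakrishnan, Vasseur and Ware [8] showed that such a hierarchy gives continuously varying exponents for spin correlations at infinite temperature, and we build on their idea. The exponent here is different, because the quench populates long strings only in an exponentially narrow window of rapidities.

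Section II introduces the model and Section III the formula that we analyse. Sections IV and V treat the gapless and gapped regimes, and Section VI concludes. The Appendix gives the occupation functions in closed form.

## II. Model and Quench

The Hamiltonian is
$$
H=\sum_j \left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\right). \tag{1}
$$

**Initial state:** We start from $e^{i\theta S^y}|\!\Uparrow\rangle$ with $0<\theta\le\pi/2$, and write
$$
\kappa=2\log\cot\frac\theta2,\qquad z=2\cosh\frac\kappa2=\frac{2}{\sin\theta}.
$$
The conserved density of flipped spins is $\sin^2(\theta/2)=1/(1+e^\kappa)$.

### A. TBA description

We use the thermodynamic Bethe ansatz (TBA) description of Refs. [7, 9, 10]. The strings $m$ are the nodes of a graph with adjacency matrix $I$. Their occupations $\vartheta_m=1/(1+Y_m)$ obey
$$
\log Y_m=d+h_m+s\star\sum_nI_{mn}\log(1+Y_n), \tag{2}
$$
where $\star$ is convolution on $[-\Lambda,\Lambda]$. The density of states $\rho^t_m$ and the product $N_m=v_m\rho^t_m$ with the velocity both solve
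$$
f_m=\delta_{m1}\,j+s\star\sum_nI_{mn}(1-\vartheta_n)f_n . \tag{3}
$$
The source is $j=s$ for $\rho^t$. For $N$ it is $-\frac12\sin\gamma\,s'$ in the gapless regime and $-\frac12\sinh\eta\,s'$ in the gapped one. The dressed magnetization is $q_m=\partial\log Y_m/\partial(2\kappa)$. Up to an overall sign for each string, this is the quantity generated by the charged-moment equations of [7].

**Gapless regime:** Here $\Delta=\cos\gamma$ with $\gamma=\pi/(p+1)$, $p\ge2$, and $\Lambda=\infty$. The graph is the chain $1,\dots,p-1$ with two further nodes $\pm$ attached to $p-1$. We have
$$
s=\frac{1}{2\gamma\cosh(\pi\lambda/\gamma)},\qquad d=\log\coth^2\frac{\pi\lambda}{2\gamma},\qquad h_\pm=\pm(p+1)\kappa,
$$
and $h_m=0$ otherwise. The strings $p$ and $p+1$ of [7] have occupations $\vartheta_-$ and $1-\vartheta_+$. The Appendix shows that the occupations of [7] solve (2).

**Gapped regime:** Here $\Delta=\cosh\eta$, $\Lambda=\pi/2$, and the graph is the half-line $m\ge1$. We have $h_m=0$, $m^{-1}\log Y_m\to2\kappa$, and
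$$
s=\frac1{2\pi}\sum_{k\in\mathbb Z}\frac{e^{2ik\lambda}}{\cosh k\eta},\qquad d=\sum_{k\ \rm odd}\frac{2\tanh k\eta}{k}\,e^{2ik\lambda}.
$$

**Monotonicity:** Iterating (3) writes $f_m$ as a sum over walks from $1$ to $m$. In the gapless regime the sum converges because $\int s=1/2$ and $I/2$ has spectral radius $\cos(\pi/2p)<1$. In the gapped regime it is dominated by the bare solution with $\vartheta=0$. It is also the only solution bounded in $m$, since a simple random walk on the half-line is eventually absorbed at $0$.

The kernel $s$ is even and decreases on $(0,\Lambda)$. On odd functions it therefore acts through the positive kernel
$$
S(\lambda,\mu)=s(\lambda-\mu)-s(\lambda+\mu),\qquad 0<\lambda,\mu<\Lambda,
$$
and $\partial_\lambda S(0,\mu)=-2s'(\mu)>0$. Every walk thus contributes positively. It follows that *$\rho^t_m(\lambda)$, $N_m(\lambda)$ for $0<\lambda<\Lambda$, and $N_m'(0)$ are positive and increase with the weights $1-\vartheta_n$.*

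## III. Entanglement asymmetry

The asymmetry $\Delta S_A$ of an interval $A$ of length $\ell$ is the increase in its von Neumann entropy when coherences between different values of $S^z_A$ are removed. For $\ell\to\infty$ at fixed $\zeta=t/\ell$, Refs. [2, 7, 11] give
$$
\Delta S_A=\tfrac12+\tfrac12\log\pi\ell\chi(\zeta),\qquad
\chi(\zeta)=\sum_m\int d\lambda\,\big(1-2\zeta|v_m|\big)_+\,q_m^2\,\rho^t_m\,\vartheta_m(1-\vartheta_m), \tag{4}
$$
with $(x)_+=\max(x,0)$. The initial value is the susceptibility $\chi(0)=-\partial_{2\kappa}(1+e^\kappa)^{-1}=\frac18\sin^2\theta$, which increases with $\theta$. Two tilts $\theta_1>\theta_2$ therefore show the *quantum Mpemba effect*, as defined in [2, 7], if $\chi_{\theta_1}(\zeta)<\chi_{\theta_2}(\zeta)$ for all sufficiently large $\zeta$.

We take (2)–(4) from the literature. They rest on the string hypothesis and on space-time duality, and we do not derive them from (1). What we prove are statements about the function $\chi$. The same function is the Euler-scale autocorrelation of $S^z_A$ per site, at time separation $2t$, in the stationary state [12], so the results apply to that quantity as well. Below, $c$ and $C$ are positive constants whose values may change from line to line.

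## IV. Gapless Quench

**Result 1.** *For $p\ge2$ and $0<\theta\le\pi/2$,*
$$
\chi(\zeta)=A_p(\theta)\,\zeta^{-3}\,[1+o(1)]\qquad(\zeta\to\infty), \tag{5}
$$
*with $0<A_p(\theta)<\infty$. At fixed $p$, $A_p(\theta)\to\infty$ as $\theta\to0$. At fixed $\theta$,*
$$
\lim_{p\to\infty}\frac{A_p(\theta)}{\gamma^4}=\frac{\sin^4\theta\,\cos^2\theta}{3\cdot2^{15}\,\pi}. \tag{6}
$$

In the estimates of this section, $m$ is to be read as $p$ for the nodes $\pm$.

**Slow modes:** Put $x_k=z\cot(k\gamma/2)$ and define
$$
P_{-1}=0,\qquad P_0=1,\qquad P_k=x_kP_{k-1}+P_{k-2}.
$$
The Appendix gives $\vartheta_m(1-\vartheta_m)=b_m\lambda^2+O(\lambda^4)$, with
$$
b_m=\frac{\cot^2[(m+1)\gamma/2]}{(P_{m+1}P_{m-1})^2}\quad(m<p),\qquad b_\pm=\frac{e^{\mp(p+1)\kappa}}{P_{p-1}^2}. \tag{7}
$$
Since $q_m(0)=-\partial_{2\kappa}\log b_m$ and $\partial_{2\kappa}\log z=\frac14\cos\theta$,
$$
q_m(0)=\frac{\cos\theta}{2}\,z\partial_z\log(P_{m+1}P_{m-1}),\qquad
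q_\pm(0)=\pm\frac{p+1}{2}+\frac{\cos\theta}{2}\,z\partial_z\log P_{p-1}. \tag{8}
$$
For $k\le p$, $P_k$ is a polynomial in $z$ of degree $k$ with nonnegative coefficients. Hence $|q_m(0)|\le m$ and $q_+(0)>0$.

**Comparison states:** We bound $\rho^t$ and $N$ by two solutions of (3) with constant weights. For such weights $N_m=-\frac12\sin\gamma\,\partial_\lambda\rho^t_m$. Fourier transforms are written in terms of $y=k\gamma/2$, so that $\hat s=1/(2\cosh y)$.

If all weights equal one, the solution is
$$
\hat\rho_m=\frac{\cosh(p-m)y}{\cosh py},\qquad \hat\rho_\pm=\frac{1}{2\cosh py}.
$$
Both are at most $2e^{-m|y|}$. By monotonicity,
$$
\rho^t_m(0)\le\frac{4}{\pi m\gamma},\qquad N_m'(0)\le\frac{C}{m^3\gamma^2}. \tag{9}
$$

For a lower bound we use the values at $\lambda=\infty$. With $S_m=\sinh m\kappa$, replaced by $m$ when $\kappa=0$, they are
$$
Y_m^\infty=S_mS_{m+2}/S_1^2,\qquad Y^\infty_\pm=e^{\pm(p+1)\kappa}S_p/S_1 .
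$$
They solve (2) with $d=0$. Let $\nu_m=\sup_\lambda(\log Y_m^\infty-\log Y_m)_+$. Since $d>0$ and $\log(1+e^x)$ is increasing and 1-Lipschitz, (2) gives $\nu\le\frac12I\nu$. Hence $\nu=0$, that is, $Y_m\ge Y_m^\infty$.

With the weights $1-\vartheta^\infty_m$, Eq. (3) has the known infinite-temperature solution [8, 13]
$$
\rho_m^\infty=\frac{S_{m+1}}{2\cosh\kappa}\left(\frac{a_m}{S_m}-\frac{a_{m+2}}{S_{m+2}}\right),\qquad
\rho^\infty_\pm=\frac{S_{p+1}\,a_p}{2\cosh\kappa\;S_p}, \tag{10}
$$
where
$$
a_m=\frac1\pi\,\frac{\sin m\gamma}{\cosh2\lambda-\cos m\gamma},\qquad \hat a_m=\frac{\sinh(p+1-m)y}{\sinh(p+1)y}.
$$
One checks (10) using $\hat a_{m+1}+\hat a_{m-1}=2\cosh y\,\hat a_m$ and $2-\vartheta^\infty_+-\vartheta_-^\infty=2\cosh\kappa\,S_p/S_{p+1}$.

From $\hat a_{m+2}\le\hat a_m$ and $S_mS_{m+2}\le S_{m+1}^2$ we get
$$
\hat\rho^\infty_m\ge\frac{\tanh\kappa}{\tanh(m+1)\kappa}\,\hat a_m\ge\frac{\hat a_m}{m+1},
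$$
and also $\hat\rho^\infty_\pm\ge\hat a_p/2$. Monotonicity then gives, with $c$ independent of $p$ and $\theta$,
$$
\rho_m^t(0)\ge\frac{a_m(0)}{m+1},\qquad
N_m'(0)\ge\frac{\sin\gamma\,|a_m''(0)|}{2(m+1)}=\frac{2\sin\gamma\,\sin m\gamma}{\pi(m+1)(1-\cos m\gamma)^2}\ge\frac{c}{m^5\gamma^2}. \tag{11}
$$

**Late-time tail:** We know that $v_m>0$ for $\lambda>0$ and that $v_m'(0)>0$. We must also exclude slow modes at $\lambda\to\infty$. In this step the constants may depend on $p$ and $\theta$.

The ratio $\sin(m\gamma)/S_m$ is strictly decreasing for $1\le m\le p+1$. Thus (10) is asymptotic to a positive multiple of $e^{-2\lambda}$, and $N_m\ge ce^{-2\lambda}$ for $\lambda\ge1$.

Let $G_{mn}(\lambda)$ be the sum over walks from $n$ to $m$ with the weights $1-\vartheta^\infty$, so that $G_{m1}=\rho_m^\infty$. Prepending a fixed walk from $1$ to $n$ and using $s\star s\ge cs$ gives $G_{mn}\le C\rho^\infty_m\le Ce^{-2|\lambda|}$. Now
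$$
\rho^t=\rho^\infty+G\star I\,[(\vartheta^\infty-\vartheta)\rho^t].
$$
Here $\rho^t$ is integrable, and $\vartheta^\infty-\vartheta=O(e^{-2|\lambda|})$ by the Appendix. Hence $\rho^t_m\le Ce^{-2|\lambda|}$, and $v_m\ge c$ for $\lambda\ge1$.

At large $\zeta$, only $|\lambda|\lesssim1/[2\zeta v_m'(0)]$ therefore contributes to (4). Expanding about $\lambda=0$, as done for a single species in [2], yields (5) with
$$
A_p=\sum_mA_{p,m},\qquad A_{p,m}=\frac{b_m\,q_m(0)^2\,\rho^t_m(0)^4}{48\,N_m'(0)^3}. \tag{12}
$$
The term $m=+$ is strictly positive. As $\theta\to0$, Eqs. (7) and (8) show that $b_-$ grows as $z^4$ and $q_-(0)\to-1$. The bounds (9) and (11) do not depend on $\theta$, so $A_p\to\infty$.

**Approach to the isotropic point:** We now fix $\theta$ and let $p\to\infty$. By (9), (11) and $|q_m(0)|\le m$,
$$
A_{p,m}\le C\,m^{13}\gamma^2\,b_m . \tag{13}
$$
We treat three groups of strings.

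*(i) The strings $\pm$.* Let $L_k=\exp\operatorname{arcsinh}(x_k/2)$. This sequence decreases with $k$ and obeys $L_k=x_k+1/L_k$. The combination $R_k=P_k+P_{k-1}/L_k$ satisfies
$$
R_k=L_kP_{k-1}+P_{k-2}\ge L_kR_{k-1},\qquad R_0=1.
$$
Also $R_k\le P_kL_k/x_k$, because $P_{k-1}\le P_k/x_k$. Hence $P_k\ge x_kL_1\cdots L_{k-1}$. Since $x_{p-1}=z\tan\gamma$, a Riemann sum gives
$$
\liminf_{p\to\infty}\frac{\log P_{p-1}}{p+1}\ge W(\theta)=\frac2\pi\int_0^{\pi/2}\operatorname{arcsinh}\!\left(\frac{\cot\phi}{\sin\theta}\right)d\phi .
$$
Differentiating under the integral gives $W'=-(1-2\theta/\pi)/\sin\theta$. We also have $d\kappa/d\theta=-2/\sin\theta$, and $W-\kappa/2\to0$ as $\theta\to0$. Therefore
$$
W(\theta)-\frac\kappa2=\frac2\pi\int_0^\theta\frac{t\,dt}{\sin t}>0 .
$$
By (7) and (13), $A_{p,\pm}$ is exponentially small in $p$.

*(ii) The strings $2\le m\le p-1$.* From $P_{m+1}\ge x_{m+1}P_m$ we get $b_m\le(zP_mP_{m-1})^{-2}$. The product $P_mP_{m-1}$ is nondecreasing in $m$, and $x_k\ge2$ for $k\le(p+1)/2$. With $m'=\min(m,\lfloor(p+1)/2\rfloor)\ge m/2$, it follows that
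$$
P_mP_{m-1}\ge x_1^2x_2\,2^{m'-2}.
$$
Thus $b_m\le C\gamma^62^{-m}$. By (13), these strings contribute $O(\gamma^8)$ in total.

*(iii) The string $m=1$.* Here $P_2=x_1x_2+1$, so
$$
b_1\simeq\gamma^2\sin^4\theta/64,\qquad q_1(0)\to\cos\theta .
$$
In the variable $\lambda/\gamma$, the convolution with $s$ does not depend on $p$. For fixed $n$ and $\lambda/\gamma\neq0$, Eq. (A2) shows that $Y_n$ grows as $\gamma^{-4n}$, so $1-\vartheta_n\to1$.

Each walk therefore tends to its value with unit weights, and the walks on the half-line with unit weights sum to $\hat\rho_1=e^{-|y|}$. Fatou's lemma makes this an asymptotic lower bound for $\rho_1^t(0)$ and $N_1'(0)$. The upper comparison solution $\cosh[(p-1)y]/\cosh py$ has the same limit. Hence
$$
\rho_1^t(0)\simeq\frac{2}{\pi\gamma},\qquad N_1'(0)\simeq\frac{8}{\pi\gamma^2}.
$$
Inserting these values in (12) gives (6). ∎

**Quantum Mpemba effect:** Let $\theta_1>\theta_2$. By Result 1, for all $p$ above a threshold that depends on the pair,
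$$
\begin{aligned}
\sin^2\theta_1\cos\theta_1<\sin^2\theta_2\cos\theta_2&\ \Longrightarrow\ \text{the effect occurs},\\
\sin^2\theta_1\cos\theta_1>\sin^2\theta_2\cos\theta_2&\ \Longrightarrow\ \text{it does not}.
\end{aligned} \tag{14}
$$
The first case includes every pair with $\theta_1=\pi/2$. The second includes every pair with $\theta_1\le\arctan\sqrt2$. It also includes $(\pi/3,\pi/4)$, because $3/8>\sqrt2/4$. This is one of the pairs whose curves were seen to cross for $p\le4$ in [7]. For large $p$, any such crossing must be undone later.

The limits $p\to\infty$ and $\theta_2\to0$ do not commute. At fixed $p$ and $\theta_1$, Result 1 shows that the effect always occurs when $\theta_2$ is small enough.

## V. Gapped Quench

We now take $\Delta>1$ and $0<\theta<\pi/2$. The fully tilted state is excluded because it has no ballistic spin transport [7]. Define $\Omega=\kappa+\eta$ and
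$$
F(y)=\int_{-\infty}^\infty\frac{(1-y|u|)_+\,u^2}{(1+u^2)^2}\,du=\arctan\frac1y-y\log\Big(1+\frac1{y^2}\Big),\qquad
\Phi(\xi)=\sum_{j\in\mathbb Z}e^{-\kappa j}F\big(e^{\xi-\Omega j}\big). \tag{15}
$$
The function $F$ decreases from $\pi/2$ and behaves as $1/(6y^3)$ at infinity, so the series converges. It satisfies $\Phi(\xi+\Omega)=e^{-\kappa}\Phi(\xi)$.

**Result 2.** *There are positive continuous functions $\mathcal A(\theta)$ and $\mathcal B(\theta)$ such that, as $\zeta\to\infty$,*
$$
\chi(\zeta)=\mathcal A\,(\xi/\Omega)^2\,\Phi(\xi)\,[1+o(1)],\qquad \xi=\log(\mathcal B\zeta), \tag{16}
$$
*uniformly for $\theta$ in compact subsets of $(0,\pi/2)$. In particular, $\chi$ is asymptotic to $\zeta^{-\alpha}\log^2\zeta$ times a positive periodic function of $\log\zeta$, with*
$$
\alpha=\frac{\kappa}{\kappa+\eta}.
$$

All estimates in the proof are uniform in $\theta$ on such a compact set.

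**Long strings:** Solving the recurrence in $m$ in Fourier space brings the equations to their usual coupled form [9]:
$$
\begin{aligned}
\log Y_m&=g_m+\sum_na_{mn}\star\log(1+1/Y_n),\\
\rho_m^t&=a_m-\sum_na_{mn}\star(\vartheta_n\rho^t_n),\qquad q_m=m-\sum_na_{mn}\star(\vartheta_nq_n).
\end{aligned} \tag{17}
$$
In this section $a_m=\pi^{-1}\sinh m\eta/(\cosh m\eta-\cos2\lambda)$ and
$$
a_{mn}=(1-\delta_{mn})a_{|m-n|}+2a_{|m-n|+2}+\dots+2a_{m+n-2}+a_{m+n}.
$$
The driving term solves $g_m-s\star(g_{m-1}+g_{m+1})=d$ with $g_0=0$ and $g_m/m\to2\kappa$. It is
$$
g_m=2\kappa m+\sum_{k\ \rm odd}\frac{2\coth(|k|\eta/2)}{|k|}\big(1-e^{-m|k|\eta}\big)e^{2ik\lambda},
$$
or equivalently
$$
e^{g_m}=e^{2\kappa m}\cot^2\!\lambda\;\big|\cot(\lambda+\tfrac{im\eta}2)\big|^2\prod_{j=1}^{m-1}\big|\cot(\lambda+\tfrac{ij\eta}2)\big|^4 .
$$
The factors after $\cot^2\lambda$ converge uniformly to a positive function as $m\to\infty$.

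Since $a_{mn}\ge0$, we have $Y_m\ge e^{g_m}\ge ce^{2\kappa m}\cot^2\lambda$. Consequently $\int\vartheta_n$ and $\int\log(1+1/Y_n)$ are $O(e^{-\kappa n})$. Moreover $a_{mn}\le Cn$, and $a_{mn}\to2n/\pi$ uniformly as $m\to\infty$.

We also have $0<\rho_n^t\le a_n$. The $q_n$ solve (3) with $j=0$ and $q_n/n\to1$, so the maximum principle gives $0\le q_n\le n$. Dominated convergence in (17) now yields, uniformly in $\lambda$,
$$
Y_m=e^{2\kappa m}\cot^2\!\lambda\,[\Gamma(\lambda)+o(1)],\qquad \rho_m^t\to\frac{\cos\theta}{\pi},\qquad q_m=m+O(1), \tag{18}
$$
where $\Gamma$ is continuous and positive. The limit of $\rho^t_m$ uses the density of flipped spins, $\sum_nn\int\vartheta_n\rho^t_n=\sin^2(\theta/2)$.

**Velocities:** The kernel $s$ is a Jacobi dn function, with product form
$$
s\propto\prod_{j=1,3,\dots}\frac{\cosh j\eta+\cos2\lambda}{\cosh j\eta-\cos2\lambda}.
$$
It is therefore a smooth function of $\cos2\lambda$ with strictly positive derivative. By the mean value theorem, $S(\lambda,\mu)/(\sin2\lambda\sin2\mu)$ lies between two positive constants, and so does $-s'/\sin2\lambda$. Equation (3) then gives
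$$
c\,\tilde N_m\le\frac{N_m(\lambda)}{\sin2\lambda}\le C\,\tilde N_m,\qquad \tilde N_m=\int_0^{\pi/2}N_m\sin2\lambda\,d\lambda . \tag{19}
$$
Write
$$
M_m=\int_0^{\pi/2}(1-\vartheta_m)N_m\sin2\lambda\,d\lambda=(1-\epsilon_m)\tilde N_m .
$$
By (19) and the lower bound on $Y_m$, we have $0\le\epsilon_m\le Ce^{-\kappa m}$ and $1-\epsilon_m\ge c$. Projecting (3) on $\sin2\lambda$ gives, for $r_m=M_m/M_{m-1}$ and $m\ge2$,
$$
\frac1{r_m}+r_{m+1}=\frac{2\cosh\eta}{1-\epsilon_m}.
$$
If some $r_m$ exceeded $e^{-\eta}$, iterating $r_{m+1}\ge2\cosh\eta-1/r_m$ would give $\liminf r_m\ge e^\eta$. This contradicts the boundedness of $N_m$. So $\sigma_m=e^{-\eta}-r_m$ is nonnegative, and the recurrence gives
$$
\sigma_m\le e^{-2\eta}(C\epsilon_m+\sigma_{m+1}).
$$
Hence $\sigma_m=O(e^{-\kappa m})$, and $e^{\eta m}\tilde N_m$ tends to a positive limit.

Next consider the Fourier coefficients $n_m(k)$ of $e^{\eta m}N_m$. By (19) and (3) they are bounded by $Ce^{-|k|\eta}$ and satisfy
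$$
n_m(k)=\frac{e^{\eta}n_{m-1}(k)+e^{-\eta}n_{m+1}(k)}{2\cosh k\eta}+O(e^{-\kappa m}).
$$
Thus $\limsup_m|n_m(k)|$ is at most $\cosh\eta/\cosh k\eta$ times itself, so it vanishes for $|k|\ge2$. Therefore $e^{\eta m}N_m$ converges in $C^1$ to a positive multiple of $\sin2\lambda$. With (18),
$$
v_m(\lambda)=e^{-\eta m}\sin2\lambda\,[V+o(1)],\qquad V>0, \tag{20}
$$
uniformly in $\lambda$.

The $Y_m$ are polynomials in $z$ by (A2). By dominated convergence each $N_m$ is continuous in $\theta$, and so are the uniform limits $\Gamma$ and $V$.

**Sum over strings:** Let $\chi_m$ be the contribution of string $m$ to (4). Set
$$
B=\Gamma(\pi/2),\qquad \mathcal A=\frac{\cos\theta}{\pi\sqrt B},\qquad \mathcal B=\frac{4V}{\sqrt B},\qquad y_m=\mathcal B\zeta e^{-\Omega m}.
$$
Near $\pi/2$, with rapidities taken modulo $\pi$, substitute $\lambda=\pi/2+e^{-\kappa m}u/\sqrt B$. By (18) and (20),
$$
\vartheta_m(1-\vartheta_m)\to\frac{u^2}{(1+u^2)^2},\qquad 2\zeta|v_m|=y_m|u|\,[1+o(1)].
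$$
For every $m$ we have $|v_m|\ge ce^{-\eta m}|\sin2\lambda|$ and $\vartheta_m(1-\vartheta_m)\le\min(Y_m,1/Y_m)$. These bounds give
$$
\chi_m\le Cm^2e^{-\kappa m}\min(1,y_m^{-3}). \tag{21}
$$
The region $|\lambda|\le\pi/4$, which contains the other zero of $v_m$, obeys (21) with an extra factor $e^{-\kappa m}$. So, as $m\to\infty$ with $y_m$ in a compact subset of $(0,\infty)$,
$$
\chi_m=m^2e^{-\kappa m}\,[\mathcal AF(y_m)+o(1)].
$$
Finally, write $m=m_*+j$ with $m_*=\lfloor\xi/\Omega\rfloor$. By (21), $\chi_m/(m_*^2e^{-\kappa m_*})$ is bounded by a summable sequence in $j$. Summing over $j$ gives (16). ∎

**Quantum Mpemba effect:** The exponent $\alpha$ decreases strictly with $\theta$. For any $\theta_2<\theta_1<\pi/2$, Result 2 gives
$$
\Delta S_{A,1}-\Delta S_{A,2}=\tfrac12(\alpha_2-\alpha_1)\log\zeta+O(1)\to+\infty .
$$
A lasting Mpemba effect is therefore impossible for all $\Delta>1$. The curves can still cross, however.

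**Result 3.** *Let $\Delta>1$ and $0<\theta_1\le\pi/6$. There is a $c>0$ such that, for $\theta_2<\theta_1$ close enough to $\theta_1$, the difference $\chi_{\theta_1}-\chi_{\theta_2}$ changes sign at least $c/(\theta_1-\theta_2)$ times.*

We first show that $J(\xi)=e^\xi\Phi(\xi)$, evaluated at $\theta_1$, is not monotonic. We have
$$
J'(\xi)=e^\xi\sum_je^{-\kappa j}\psi(e^{\xi-\Omega j}),\qquad
\psi(y)=(yF)'=\arctan\frac1y+\frac{y}{1+y^2}-2y\log\Big(1+\frac1{y^2}\Big).
$$
Since $F$ decreases, $\psi\le\pi/2$. Moreover
$$
\psi(2/3)=\arctan\tfrac32+\tfrac6{13}-\tfrac43\log\tfrac{13}4<-0.127 .
$$
The function $g(U)=U\psi(1/U)$ has $g(0)=g'(0)=0$ and $g''=4U^2(U^2-1)/(1+U^2)^3$. It is therefore negative on $(0,1]$. By convexity it is also negative on $[1,3/2]$. So $\psi(y)<0$ for all $y\ge2/3$.

At $\xi_-=\log(2/3)$ the terms with $j<0$ are thus negative. For $\theta_1\le\pi/6$,
$$
e^{-\xi_-}J'(\xi_-)\le\psi(2/3)+\frac{\pi/2}{e^{\kappa}-1}\le\psi(2/3)+\frac\pi4\Big(\frac2{\sqrt3}-1\Big)<-0.127+0.122<0 .
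$$
Since $J(\xi+\Omega)=e^\eta J(\xi)$, there is also a point $\xi_+\in(\xi_-,\xi_-+\Omega)$ with $J'(\xi_+)>0$. Choose $\tau_0>0$ such that, for all $\tau\in[\tau_0,2\tau_0]$,
$$
J(\xi_--\tau)>J(\xi_-),\qquad J(\xi_+-\tau)<J(\xi_+).
$$

Let $\varepsilon=\kappa_2-\kappa_1>0$. For each integer $m$ with $\tau=m\varepsilon\in[\tau_0,2\tau_0]$, consider the times
$$
\zeta_m^\pm=e^{m\Omega_1+\xi_\pm}/\mathcal B_1 .
$$
For the second state, $\log(\mathcal B_2\zeta_m^\pm)=m\Omega_2+\xi_\pm-\tau+o(1)$ as $\varepsilon\to0$. The uniformity and continuity in Result 2 then give, uniformly in these $m$,
$$
\frac{\chi_{\theta_2}(\zeta_m^\pm)}{\chi_{\theta_1}(\zeta_m^\pm)}=e^{-\tau}\,\frac{\Phi(\xi_\pm-\tau)}{\Phi(\xi_\pm)}+o(1)=\frac{J(\xi_\pm-\tau)}{J(\xi_\pm)}+o(1).
$$
For small $\varepsilon$, this ratio is above one at $\zeta_m^-$ and below one at $\zeta_m^+$. The times interlace, $\zeta_m^-<\zeta_m^+<\zeta_{m+1}^-$, and there are at least $\tau_0/\varepsilon-1$ values of $m$. Since $\varepsilon\simeq2(\theta_1-\theta_2)/\sin\theta_1$, the result follows. ∎

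Physically, the more tilted state has more $m$-strings, but they fill a wider window of rapidities and so leave the subsystem sooner. Each string length then produces its own transient Mpemba effect, which the longer strings undo. The tilts plotted in [7] are $\pi/4$ or larger and lie outside the range of Result 3.

## VI. Conclusions

We have obtained the late-time form of the quasiparticle formula for the entanglement asymmetry of the XXZ chain, for all $\Delta=\cos[\pi/(p+1)]$ with $p\ge2$ and all $\Delta>1$. The Mpemba effect does not simply follow the phase diagram. In the gapless regime near the isotropic point it depends on the pair of states through (14). In the gapped regime it never lasts, but it can appear and disappear arbitrarily often.

These statements take $\ell\to\infty$ before $\zeta\to\infty$, as (4) requires $\ell\chi\gg1$. The amplitude (6) is very small, so observing (14) would need very large subsystems. At finite $\ell$, diffusion of the long strings should also cut off the gapped tail [8].

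We have not determined the smallest $p$ at which the effect fails for some pair, nor the largest tilt that allows repeated crossings. Other roots of unity also remain to be treated.

## Appendix: Derivation of the occupation functions

The occupation functions were given recursively in [7, 10]. We need a form valid for all $m$ at once. Determinant solutions of T-systems are standard [14], and for this state the entries are particularly simple.

**Determinant form:** Set $u=i\lambda$ in the gapped regime, and $u=\lambda$, $\eta=i\gamma$ in the gapless one. Write $\delta=\eta/2$, $f^\pm(u)=f(u\pm\delta)$ and $c_k=z\coth(u+k\delta)$. Let $D_m$ be the determinant of the tridiagonal matrix with diagonal $c_{-m},\dots,c_m$ and unit off-diagonal entries, and let $D_{-1}=0$.

Such determinants are Wronskians of two solutions of $\phi_{k+1}+\phi_{k-1}=c_k\phi_k$. The Plücker identity for the sites $-m-2,\,-m,\,m,\,m+2$ reads
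$$
D_m^+D_m^-=D_{m+1}D_{m-1}+c_{m+1}c_{-m-1}. \tag{A1}
$$
It follows that
$$
Y_m=\frac{D_{m+1}D_{m-1}}{c_{m+1}c_{-m-1}} \tag{A2}
$$
satisfies $Y_m^+Y_m^-=(1+Y_{m+1})(1+Y_{m-1})$ with $Y_0=0$. Explicitly,
$$
D_1=z\coth u\;\frac{\cosh\kappa\,(\cosh2u+\cosh\eta)+1+\cosh\eta}{\sinh(u+\delta)\sinh(u-\delta)} .
$$
Inserting this in $1+Y_1=D_1^+D_1^-/(c_2c_{-2})$ reproduces the $\vartheta_1$ of the appendix of [7]. Since $Y_1$ determines all the other $Y_m$, the functions (A2) are those of [7].

**Gapless regime:** Now $c_k$ has period $2(p+1)$ in $k$, and $c_{\pm(p+1)}=z\tanh\lambda$. Expanding $D_{p+1}$ along its first and last rows gives
$$
D_{p+1}=D_{p-1}+z\tanh\lambda\;T,\qquad T=\operatorname{tr}\prod_{k=-p}^{p+1}\begin{pmatrix}c_k&-1\\1&0\end{pmatrix}.
$$
The trace is $\delta$-periodic and even in $\lambda$, with at most a simple pole at $0$. It is therefore entire and bounded, and equals its value at infinity, $T=2\cosh(p+1)\kappa$. Define
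$$
K=\frac{D_{p-1}}{z\tanh\lambda},\qquad Y_\pm=e^{\pm(p+1)\kappa}K. \tag{A3}
$$
Then $K^+K^-=1+Y_{p-1}$ and $1+Y_p=(1+Y_+)(1+Y_-)$, with $Y_p$ given by (A2). These are the truncation relations of [7].

At $\lambda=0$ we have $c_{\pm k}=\mp ix_k$ for $k\ge1$, so $D_m\simeq zP_m^2/\lambda$. Equations (A2) and (A3) then give (7).

**Absence of zeros:** For $1\le m\le p$, the function
$$
E_m=D_m\tanh\lambda\,\tanh(\lambda+\delta)\tanh(\lambda-\delta)
$$
is holomorphic on the closed strip $|\operatorname{Im}\lambda|\le\gamma/2$. It is even and real on the real axis, and it has a positive limit as $\operatorname{Re}\lambda\to\pm\infty$. The residues of $D_m$ give
$$
E_m(0)=z\tan^2(\gamma/2)\,P_m^2>0,\qquad E_m(\pm\delta)=z\tan(\gamma/2)\tan\gamma\;P_{m+1}P_{m-1}>0 .
$$
Let $Z$ be the set of $z\ge2$ for which none of the $E_m$ vanishes on the closed strip. It is open in $[2,\infty)$.

The set $Z$ contains all large $z$. Indeed,
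$$
z^{-2m-1}E_m\to\prod_{2\le|k|\le m}\coth(\lambda+k\delta)
$$
uniformly on the strip. This limit has no zeros there for $m<p$, and only simple zeros at $\pm\delta$ for $m=p$. The single zero of $E_p$ near $\delta$ is purely imaginary by symmetry. It cannot lie between $0$ and $\delta$, because $E_p$ is real on that segment and positive at both ends. So it lies outside the strip, and by evenness so does the zero near $-\delta$.

The set $Z$ is also closed. At a limit point, Hurwitz's theorem excludes zeros in the open strip. Hence $D_m>0$ for real $\lambda>0$ and $m\le p$, and the trace identity extends this to $D_{p+1}$. For real $\lambda\ne0$, Eq. (A1) then gives
$$
|D_m(\lambda\pm\delta)|^2=D_{m+1}D_{m-1}+|c_{m+1}|^2>0,
$$
which excludes zeros on the boundary. Therefore $Z=[2,\infty)$.

Consequently, in the open strip, the only zero or pole of $Y_1,\dots,Y_{p-1}$ and $K$ is a double pole at $\lambda=0$. Multiplying by $\tanh^2(\pi\lambda/2\gamma)$, which has modulus one on the boundary, removes it. The Poisson formula for the strip, whose kernel is $s$, then turns the functional relations into (2).
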